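\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,parskip}
\usepackage[top=2.5cm,bottom=3cm,left=2cm,right=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathbb G}
\renewcommand{\P}{\mathbb P}
\renewcommand{\S}{\mathbb S}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Polynomial decay and finite loops\\ for dimers, monomer double-dimers,\\ and spatial random permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a slab of side $L$ and thickness $K\le\sqrt{\log L}$, Taggi and Wu bounded the averaged correlations of the dimer model and of the monomer double-dimer model by a multiple of $\sqrt{K/\log L}$. We prove the pointwise bound $|x-y|^{-c/K}$, for all $L$ and $K$ and uniformly in the monomer activity. We also prove that the loop length has a polynomial tail, so that all loops are finite in infinite volume. The order $1/K$ of the exponent is optimal, because long-range order appears once $K$ is a large multiple of $\log L$. At positive activity no symmetry is needed: on every bipartite graph of bounded degree, correlations are exponentially small in the effective resistance. The main tool is a Gaussian domination inequality for the flux of dimers.
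\end{abstract}

\section{Introduction}

The dimer model, the monomer double-dimer model and nearest-neighbour random permutations all carry a conserved integer flux, and hence a $U(1)$ symmetry. In two dimensions their correlations should therefore decay at least polynomially, whether or not the graph is planar. This paper proves that they do, and finds how the exponent of a uniform bound must depend on the thickness of the graph.

\subsection{Main results}

\paragraph{The dimer model.}
On $\Z^2$ the monomer correlation decays with exponent $1/2$. This was predicted by Fisher and Stephenson \cite{FS} and proved by Dub\'edat \cite{D1} through Kasteleyn theory, which does not apply to slabs. For slabs, Taggi and Wu \cite{TW} obtained the bound $c\sqrt{K/\log L}$ on the spatial average, under the condition $K\le\sqrt{\log L}$. Theorem \ref{thm:dimer} gives a pointwise power law with no condition on $K$. It excludes long-range order whenever $K=o(\log L)$. By Theorem \ref{thm:lro}, this range is optimal up to a constant factor.

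\paragraph{The monomer double-dimer model.}
Exponential decay is known at large monomer activity \cite{BT}, and polynomial decay of loop connections is known in the planar case at zero activity \cite{D2}. For general activity, \cite{TW} gives the same logarithmic bound as for dimers and excludes loops of size comparable to the volume. Theorem \ref{thm:mdd} gives power laws whose constants do not depend on the activity. It also bounds the tail of the loop length uniformly in $L$. This last statement does not follow from the decay of connection probabilities alone.

\paragraph{Spatial random permutations on general graphs.}
The results of \cite{TW} require periodic boundary conditions. Theorem \ref{thm:general} holds on arbitrary bipartite graphs as soon as fixed points have positive weight. For long-range jumps, Klippel, Taggi and Wu \cite{KTW} exclude long-range order when the weight of a fixed point exceeds $1/2$, and in dimension one for bipartite jumps with a finite first moment and positive activity. We exclude it for every recurrent bipartite jump law at positive activity.

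\subsection{Discussion}

\paragraph{Mermin--Wagner theorem and Gaussian domination.}
We follow the plan of McBryan and Spencer \cite{MS}. A gauge transformation extracts a small factor from the correlation, and what remains is a partition function with perturbed edge weights. The difficulty is to show that a perturbation of size $b$ costs only $O(b^2)$, since these models have no evident positive spin representation with local interactions.

We perturb two neighbouring parallel edges together, by the factors $e^{b}$ and $e^{-b}$. In the transfer matrix formalism of Lieb \cite{L}, this inserts a $2\times2$ matrix between the two layers. The matrix is antisymmetric to first order in $b$, and so its norm is $e^{O(b^2)}$. H\"older's inequality for traces then finishes the estimate, as in the work of Koma and Tasaki \cite{KT} on quantum systems; see also \cite{BFU}.

The resulting bound is Gaussian in the total charge of the monomers. Consequently $k$ loops crossing an annulus have a cost quadratic in $k$, as spanning clusters do in planar percolation \cite{A}. This beats the entropy of their positions and leads to the tail estimate. No result of \cite{TW} is used.

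\paragraph{Related work.}
Infrared bounds originate in \cite{FSS}. They were developed for dimer systems by Salmhofer and Seiler \cite{SS} and by Taggi \cite{T}, who treats cubic tori in dimension $d\ge3$. Section \ref{sec:lro} adapts their method to slabs, with a nearest-neighbour sum rule as in \cite{KLS,T,KTW}. The description of monomer double-dimers as dimers on a bilayer appears in \cite{KTW}. Relations between loop connections and monomer correlations are used in \cite{QT,TW}. Heeney, Lis, Ryan and Ueltschi \cite{HLRU} recently proved Simon--Lieb and Messager--Miracle-Sol\'e inequalities for dimers, and obtained the quantum XY model as a limit of dimer models with one more dimension.

\subsection{Definitions and main theorems}

\subsubsection{Dimer model}
Graphs are finite and bipartite, and may have multiple edges. Edges carry weights $w_e\ge0$, equal to $1$ unless stated otherwise. For a set $U$ of vertices of $\Gamma$, let $Z_\Gamma(U)$ be the sum of $\prod_{e\in m}w_e$ over the perfect matchings $m$ of $\Gamma\setminus U$, and put
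\[
\cC_\Gamma(U):=Z_\Gamma(U)/Z_\Gamma(\emptyset).
\]
Let $C_n$ be the cycle of length $n$. By convention $C_2$ is a double edge and $C_1$ is an isolated vertex. The slab is the Cartesian product
\[
\S_{L,K}:=C_L\times C_L\times C_K,\qquad L\ge4\text{ even},\quad K\in2\mathbb N\cup\{1\}.
\]
Its origin is $o$, and $\cC_{L,K}(x,y):=\cC_{\S_{L,K}}(\{x,y\})$. We write $|x-y|$ for the $\ell^\infty$ torus distance in the first two coordinates.

\begin{thm}\label{thm:dimer}
For all $L,K$ and all $x,y\in\S_{L,K}$ with $|x-y|\ge1$,
\[
\cC_{L,K}(x,y)\le|x-y|^{-1/(50K)}.
\]
In particular $|\S_{L,K}|^{-1}\sum_x\cC_{L,K}(o,x)\le CL^{-1/(50K)}$, with $C$ an absolute constant.
\end{thm}

Since $e^{-t}\le t^{-1/2}$, this contains the bound $c\sqrt{K/\log L}$ of \cite{TW}.

\subsubsection{Monomer double-dimer model and spatial random permutations}
A monomer double-dimer configuration on $G$ consists of a set $M$ of vertices and two perfect matchings of $G\setminus M$. Its weight is $\rho^{|M|}$ times the weights of the two matchings, where $\rho\ge0$. We write $\P$ and $\E$ for the resulting law and its expectation.

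Let $P_2$ be a single edge of weight $\rho$. A configuration is the same thing as a perfect matching of $\Gamma=G\times P_2$. The two copies in $\Gamma$ of a vertex $x$ have opposite colours; call them $x^+$ and $x^-$ accordingly. Matching $x^+$ to $\pi(x)^-$ identifies the configuration with a permutation $\pi$ whose jumps follow edges of $G$ and whose set of fixed points is $M$.

The \emph{loops} are the directed cycles of $\pi$ of length at least two. Let $L_x$ be the vertex set of the loop through $x$, with $L_x=\emptyset$ if $x\in M$, and write $x\leftrightarrow y$ if $y\in L_x$. The two-point function of \cite{TW} is
\begin{equation}\label{eq:G}
\G(x,y)=\cC_{G\times P_2}(\{x^+,y^-\}).
\end{equation}
At $\rho=0$ it equals the monomer correlation of the dimer model on $G$.

\begin{thm}\label{thm:mdd}
There is an absolute constant $C$ such that, on every slab $\S_{L,K}$, for all $\rho\ge0$, $|x-y|\ge1$ and $n\ge1$,
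\begin{align}
\G(x,y)&\le|x-y|^{-1/(100K)},\label{eq:mdd1}\\
\P(x\leftrightarrow y)&\le40\,|x-y|^{-1/(25K)},\label{eq:mdd2}\\
\P(|L_o|>n)&\le C\sqrt K\,n^{-1/(300K)}.\label{eq:mdd3}
\end{align}
\end{thm}

Summing \eqref{eq:mdd2} gives $\E|L_o|\le C|\S_{L,K}|L^{-1/(25K)}$. The event $\{|L_o|\le n\}$ is local. Hence, by \eqref{eq:mdd3}, all loops are almost surely finite in every weak limit $L\to\infty$ at fixed $K$.

\begin{thm}\label{thm:lro}
There is $C_0<\infty$ such that, if $C_0\log L\le K\le L$ and $0\le\rho\le1/100$, then
\[
\frac1{|\S_{L,K}|}\sum_{x\in\S_{L,K}}\G(o,x)\ge\frac1{300}.
\]
\end{thm}

Take $L$ of order $e^{K/C_0}$. It follows that a bound $A|x-y|^{-\eta(K)}$ in Theorem \ref{thm:dimer} or in \eqref{eq:mdd1}, with $A$ independent of $L$ and $K$, can only hold if $\eta(K)=O(1/K)$.

\subsubsection{General graphs}
Let $R(x,y)$ be the effective resistance in $G$ for the conductances $w_e$.

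\begin{thm}\label{thm:general}
Let $G$ be a finite connected bipartite graph, let $x\ne y$ be vertices of $G$, and put $R=R(x,y)$.
\begin{enumerate}[(i)]
\item Suppose that $G$ has unit weights and degrees at most $\Delta$, and that $\rho>0$. Then
\[
\G(x,y)\le\rho^{-1}(1+\rho^2)^{-R/(2\Delta)}.
\]
If $x$ and $y$ are not adjacent, then also $\P(x\leftrightarrow y)\le\Delta^2\rho^{-2}(1+\rho^2)^{-2(R-2)/\Delta}$.
\item For $G$ as in (i), $K$ even and $i,j\in C_K$, we have $\cC_{G\times C_K}(\{(x,i),(y,j)\})\le2^{-R/(\Delta K)}$.
\item Suppose only that $\sum_{e\ni u}w_e\le1$ for every vertex $u$, and that $\rho>0$. Then $\G(x,y)\le C(\rho)R^{-1/5}$.
\end{enumerate}
\end{thm}

Every connected subgraph of $\Z^2\times C_K$ has $R(x,y)\ge cK^{-1}\log|x-y|$. So (i) gives polynomial decay for all shapes of the boundary and all dilutions of the slab. The assumption $\rho>0$ cannot be removed from (i) or (iii): on a long even cycle at $\rho=0$, one has $\G(x,y)=1/2$ at all odd distances.

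\paragraph{Open problems.}
We do not prove a polynomial lower bound at fixed thickness. The Kosterlitz--Thouless phase conjectured in \cite{TW} is therefore not established here. We expect it for large $K$ and small $\rho$. For $K=1$, the analysis in \cite{DPD} predicts short-range correlations at every $\rho>0$. Our numerical constants are not optimal, and the factor $\sqrt K$ in \eqref{eq:mdd3} is probably unnecessary.

\subsection{Paper organisation and notation}
Section \ref{sec:transfer} sets up the transfer matrix, and Section \ref{sec:gd} proves Gaussian domination. Sections \ref{sec:mw} and \ref{sec:loops} prove Theorems \ref{thm:dimer} and \ref{thm:mdd}. Section \ref{sec:general} proves Theorem \ref{thm:general}, and Section \ref{sec:lro} proves Theorem \ref{thm:lro}.

\paragraph{Notation.}
The letters $c,C$ denote positive absolute constants that may vary between occurrences. The colour of a vertex $u$ is $\eps(u)\in\{\pm1\}$, so that $\eps(x^\pm)=\pm1$. We write $\|\cdot\|$ for the operator norm.

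\section{The transfer matrix representation}\label{sec:transfer}

\subsection{Gauge transformations}
A \emph{field} is a real function $b$ on the edges of $\Gamma$. Let $Z^b_\Gamma(U)$ be defined like $Z_\Gamma(U)$, with weights $w_ee^{b_e}$. By H\"older's inequality,
\begin{equation}\label{eq:holder}
Z^b_\Gamma(U)\le\prod_{i=1}^mZ_\Gamma^{b_i}(U)^{1/m}\qquad\text{if }b=\frac1m\sum_{i=1}^mb_i.
\end{equation}
Let $a$ be a real function on the vertices with $\sum_u\eps(u)a(u)=0$. For an edge $uv$, put
\[
(da)_{uv}:=-\eps(u)a(u)-\eps(v)a(v)=\pm\big(a(u)-a(v)\big).
\]
The sum of $da$ over any perfect matching of $\Gamma\setminus U$ equals $Q_U(a):=\sum_{u\in U}\eps(u)a(u)$. Hence
\begin{equation}\label{eq:gauge}
Z_\Gamma(U)=e^{-Q_U(a)}Z^{da}_\Gamma(U).
\end{equation}

\subsection{Layered graphs}
Let $B=(V,E)$ be a weighted graph. Let $\Gamma$ be either $B\times C_n$ with $n$ even, or $B\times P_2$, in which case we set $n=2$. The copies of $B$ are the \emph{layers}, numbered $0,\dots,n-1$. The remaining edges are the \emph{rungs}, and they all have the same weight $\tau>0$.

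For $W\subset V$ and a field $b$ on $B$, define a symmetric matrix indexed by the subsets of $V$:
\[
T^b_W(S,S'):=\tau^{(|S|+|S'|)/2}\,Z_B^b(S\cup S'\cup W)\,\mathbf 1\{S,S',W\text{ are pairwise disjoint}\}.
\]
We omit $b$ when it is zero and $W$ when it is empty. The sets $S$ and $S'$ record the occupied rungs on the two sides of a layer.

Suppose that a field $b$ on $\Gamma$ vanishes on the rungs and equals $b_t$ on layer $t$, and that $U$ meets layer $t$ in $W_t$. Summing over the occupied rungs gives
\begin{equation}\label{eq:trace}
Z^b_{B\times C_n}(U)=\Tr\prod_{t=0}^{n-1}T^{b_t}_{W_t},\qquad
Z^b_{B\times P_2}(U)=\big(T^{b_0}_{W_0}T^{b_1}_{W_1}\big)(\emptyset,\emptyset).
\end{equation}

Let $(\delta_S)$ be the standard basis of $\ell^2(2^V)=\bigotimes_{u\in V}\R^2$, and define $\sigma_u\delta_S:=\mathbf 1\{u\in S\}\delta_{S\setminus\{u\}}$. The operators $\sigma_u$ commute, have norm one, and square to zero. Put $\sigma_W:=\prod_{u\in W}\sigma_u$, and $\sigma_e:=\sigma_u\sigma_v$ for an edge $e=uv$.

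\begin{lem}\label{lem:pair}
For all $W,W'\subset V$ and every field $b$ on $B$,
\[
T^b_W\,T^{-b}_{W'}=\tau^{-(|W|+|W'|)/2}\;T\,\sigma_W^*\,\mathcal R_b\,\sigma_{W'}\,T,
\]
where
\[
\mathcal R_b:=\prod_{e\in E}\Big(1+\frac{w_e}\tau(e^{b_e}-1)\sigma_e^*\Big)\prod_{e\in E}\Big(1+\frac{w_e}\tau(e^{-b_e}-1)\sigma_e\Big).
\]
\end{lem}

\begin{proof}
We have $(T\sigma_W^*)(S,S')=\mathbf 1\{S'\cap W=\emptyset\}\,T(S,S'\cup W)$, so $T_W=\tau^{-|W|/2}T\sigma_W^*$. For a matching $m$, expand
\[
\prod_{e\in m}e^{b_e}=\sum_{F\subset m}\prod_{e\in F}(e^{b_e}-1).
\]
Write $V(F)$ for the set of vertices covered by $F$. Summing over the matchings $F$ of $B\setminus W$, we obtain
\[
T^b_W=\sum_FT_{W\cup V(F)}\prod_{e\in F}w_e(e^{b_e}-1)
=\tau^{-|W|/2}\,T\sigma_W^*\prod_{e\in E}\Big(1+\frac{w_e}\tau(e^{b_e}-1)\sigma_e^*\Big).
\]
In the last product, all other sets of edges contribute zero because $(\sigma_u^*)^2=0$. Now multiply by the transpose of the same identity for $T_{W'}^{-b}$.
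\end{proof}

\section{Gaussian domination for the flux}\label{sec:gd}

Call a field $b$ on a layered graph \emph{paired} if it vanishes on the rungs and, for each $0\le j<n/2$, it equals some field $b^j$ on layer $2j$ and equals $-b^j$ on layer $2j+1$.

\begin{lem}\label{lem:norm}
For every paired field $b$ and every $U$,
\[
Z^b_\Gamma(U)\le\tau^{-|U|/2}\,Z_\Gamma(\emptyset)\prod_{0\le j<n/2}\|\mathcal R_{b^j}\|.
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:pair}, the matrix product in \eqref{eq:trace} equals $\tau^{-|U|/2}\prod_j(TO_jT)$, with $\|O_j\|\le\|\mathcal R_{b^j}\|$.

For $B\times C_n$, H\"older's inequality for Schatten norms gives $|\Tr\prod_jTO_jT|\le\Tr|T|^n\prod_j\|O_j\|$. Since $T$ is symmetric and $n$ is even, $\Tr|T|^n=\Tr T^n=Z_\Gamma(\emptyset)$.

For $B\times P_2$, use $\langle T\delta_\emptyset,O_0T\delta_\emptyset\rangle\le\|O_0\|\,T^2(\emptyset,\emptyset)$.
\end{proof}

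\begin{prop}[Gaussian domination]\label{prop:gd}
Let $b$ be paired, and suppose that each $b^j$ is supported on a matching of $B$ whose edges have unit weight. Put $\lambda:=\log(1+\tau^2)$. Then, for every $U$,
\[
Z_\Gamma^b(U)\le\tau^{-|U|/2}\exp\Big(\frac1{2\lambda}\sum_j\sum_{e\in E}(b^j_e)^2\Big)Z_\Gamma(\emptyset).
\]
\end{prop}

\begin{proof}
The operator $\mathcal R_{b^j}$ is a tensor product over the edges of the matching. Fix such an edge $e=uv$ and write $\beta=b^j_e$. The corresponding factor fixes $\delta_{\{u\}}$ and $\delta_{\{v\}}$. On the span of $\delta_\emptyset$ and $\delta_{\{u,v\}}$ it acts by
\[
A=\begin{pmatrix}1&q\\p&1+pq\end{pmatrix},\qquad p=\frac{e^\beta-1}\tau,\quad q=\frac{e^{-\beta}-1}\tau.
\]
By Lemma \ref{lem:norm}, it suffices to prove that $\|A\|\le e^{\beta^2/(2\lambda)}$.

In the basis $v_0=(1,0)$, $v_1=(1,\tau)$, direct computation gives, for $k,l\in\{0,1\}$,
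\[
\langle v_k,v_l\rangle=e^{\lambda kl},\qquad\langle v_k,Av_l\rangle=e^{\lambda kl+\beta(k-l)}.
\]
Define $g_k\in L^2(\R)$ by $g_k(s):=(2\lambda/\pi)^{1/4}e^{\lambda k^2/2-\lambda(s-k)^2}$. Then, for all $z\in\R$,
\[
\langle g_k,g_l(\cdot-z)\rangle=e^{\lambda kl+\lambda z(k-l)-\lambda z^2/2}.
\]
Taking $z=0$ shows that $v_k\mapsto g_k$ extends to an isometry $J:\R^2\to L^2(\R)$. Taking $z=\beta/\lambda$ shows that $A=e^{\beta^2/(2\lambda)}J^*\Theta J$, where $\Theta$ is translation by $\beta/\lambda$. Since $\Theta$ is unitary, the claim follows.
\end{proof}

\section{Mermin--Wagner theorem on slabs}\label{sec:mw}

The next proposition bounds correlations of any number of monomers. The cross-section $H$ is arbitrary, so it also covers slabs with free faces and of either parity.

\begin{prop}[Coulomb bound]\label{prop:coulomb}
Let $H$ be a weighted bipartite graph with $h$ vertices, and let $\Gamma=C_L\times C_L\times H$ with $L\ge4$ even. Then $\cC_\Gamma(U)\le1$ for every $U$.

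Moreover, let $x$ be a vertex, let $s\ge0$ be even, and let $r>s$ be an integer. Suppose that every $u\in U$ satisfies $|u-x|\le s$ or $|u-x|\ge r$, and put $Q:=\sum_{u\in U,\,|u-x|\le s}\eps(u)$. Then
\[
\cC_\Gamma(U)\le\Big(\frac{s+1}r\Big)^{Q^2/(50h)}.
\]
\end{prop}

\begin{proof}
Partition $\Gamma$ into the blocks $\{2i,2i+1\}\times\{2j,2j+1\}\times H$, indexed by the torus $(\Z/\frac L2\Z)^2$. Let $a$ be constant on each block. Every block has equally many vertices of each colour, so \eqref{eq:gauge} applies. Viewing $a$ as a function of the block $z$, put
\[
D_i:=\sum_z\big(a(z+e_i)-a(z)\big)^2,\qquad i=1,2.
\]
We have $da=b'+b''$, where $b'$ is supported on edges in direction $e_1$ and $b''$ on edges in direction $e_2$.

Regard $\Gamma$ as $B\times C_L$, where $B=C_L\times H$ and the rungs are the edges in direction $e_2$. Thus $\tau=1$ and $\lambda=\log2$. On layers $2j$ and $2j+1$ the function $a$ is the same and the colours are opposite, so $2b'$ is paired. In each layer it is supported on the matching formed by the edges from $(2i+1,v)$ to $(2i+2,v)$, $v\in H$. Each term of $D_1$ corresponds to $h$ pairs of such edges. Proposition \ref{prop:gd} therefore gives
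\[
Z_\Gamma^{2b'}(U)\le e^{2hD_1/\log2}\,Z_\Gamma(\emptyset).
\]
Exchanging the two directions gives the same bound for $2b''$, with $D_2$ in place of $D_1$. By \eqref{eq:holder} and \eqref{eq:gauge},
\begin{equation}\label{eq:coulomb}
\cC_\Gamma(U)\le\exp\Big(-Q_U(a)+\frac h{\log2}(D_1+D_2)\Big).
\end{equation}
The choice $a=0$ proves the first claim, and also the second when $r=s+1$.

Now let $r\ge s+2$ and $t:=\lceil(r-1)/2\rceil$, so that $t>s/2$. Let $d(u)$ be the $\ell^\infty$ distance, in the torus of blocks, between the blocks of $u$ and $x$. If $|u-x|\le s$ then $d(u)\le s/2$, and if $|u-x|\ge r$ then $d(u)\ge t$. For $\mu\in\R$ put
\[
a(u):=\mu\sum_{m=\max(d(u),\,s/2)}^{t-1}\frac1{8m+4},\qquad
\Sigma:=\sum_{m=s/2}^{t-1}\frac1{8m+4}\ge\frac18\log\frac r{s+1}.
\]
Then $Q_U(a)=\mu Q\Sigma$. At most $8m+4$ edges of the torus of blocks join distance $m$ to distance $m+1$, so $D_1+D_2\le\mu^2\Sigma$. With $\mu=Q\log2/(2h)$, the exponent in \eqref{eq:coulomb} is at most
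\[
-\frac{Q^2\log2}{4h}\,\Sigma\le-\frac{\log2}{32}\cdot\frac{Q^2}h\log\frac r{s+1}.
\]
Finally, $(\log2)/32>1/50$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dimer} and of \eqref{eq:mdd1}]
Apply Proposition \ref{prop:coulomb} with $s=0$, $r=|x-y|$ and $Q=\pm1$. For dimers take $H=C_K$, so that $h=K$. For \eqref{eq:mdd1} use \eqref{eq:G} and take $H=C_K\times P_2$, so that $h=2K$. The averaged bound follows by summation, using $\cC_{L,K}\le1$ when $|x-o|=0$.
\end{proof}

\section{Probabilistic estimates for the loops}\label{sec:loops}

\begin{lem}[Reversal of arcs]\label{lem:reversal}
Let $G$ have unit weights, and let $\Gamma=G\times P_2$. For $1\le i\le k$, let $(u_i,u_i')$ and $(v_i',v_i)$ be two distinct directed edges of $G$. Let $\mathcal A$ be the event that there are $k$ distinct loops, the $i$-th of which traverses both of these edges. Then
\[
\P(\mathcal A)\le\cC_\Gamma(U),\qquad U:=\bigcup_{i=1}^k\big\{u_i^+,(u_i')^+,(v_i')^-,v_i^-\big\}.
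\]
If $\mathcal A$ is non-empty, the $4k$ listed vertices are distinct.
\end{lem}

\begin{proof}
The last claim holds because distinct loops are disjoint. Given a configuration in $\mathcal A$, delete the two edges from the $i$-th loop. This leaves a directed path from $u_i'$ to $v_i'$ and one from $v_i$ to $u_i$, each possibly of length zero. Reverse the first path.

After this has been done for all $i$, the vertices without an outgoing edge are exactly the $u_i,u_i'$. Those without an incoming edge are exactly the $v_i,v_i'$. The result is thus a perfect matching of $\Gamma\setminus U$ with the same weight. The map is injective: to undo it, reverse the paths starting at the $v_i'$ and restore the deleted edges.
\end{proof}

\begin{proof}[Proof of \eqref{eq:mdd2}]
The bound exceeds one if $|x-y|\le3$, so assume $|x-y|\ge4$. There are at most $36$ choices for the edge by which the loop leaves $x$ and the edge by which it enters $y$. For each choice, apply Lemma \ref{lem:reversal} with $k=1$. Then apply Proposition \ref{prop:coulomb} with $h=2K$, $s=2$, $r=|x-y|-1$ and $Q=2$. This gives
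\[
\P(x\leftrightarrow y)\le36\Big(\frac3{|x-y|-1}\Big)^{1/(25K)}\le36\cdot4^{1/25}\,|x-y|^{-1/(25K)},
\]
and $36\cdot4^{1/25}<40$.
\end{proof}

Let $B_s:=\{x\in\S_{L,K}:|x-o|\le s\}$.

\begin{lem}[Few loops cross an annulus]\label{lem:few}
Let $s\ge\max(K,4)$ be even, and let $N$ be the number of loops that meet both $B_s$ and the complement of $B_{s^3}$. Then $\E N\le276K$.
\end{lem}

\begin{proof}
Put $r=s^3$. We may assume $r<L/2$, since otherwise $N=0$. Each loop counted by $N$ traverses a directed edge leaving $B_s$ and a directed edge leaving $B_r$. The number of such pairs of edges is at most
\[
16K^2(2s+1)(2r+1)\le144s^6\le s^{10}.
\]
Fix $k$ such pairs. In Lemma \ref{lem:reversal}, the $2k$ vertices of colour $+$ in $U$ are within distance $s+2$ of $o$, and the other $2k$ are at distance at least $r$. Apply Proposition \ref{prop:coulomb} with $Q=2k$ and $h=2K$, and take a union bound:
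\[
\P(N\ge k)\le s^{10k}\Big(\frac{s+3}{s^3}\Big)^{k^2/(25K)}\le s^{10k-k^2/(25K)}.
\]
For $k\ge275K$ this is at most $s^{-k}$. Hence $\E N\le275K+1$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:mdd3}]
Put $\operatorname{rad}(x):=\max_{y\in L_x}|y-x|$, with value zero if $x\in M$. Let $s$ be as in Lemma \ref{lem:few}. We claim that
\begin{equation}\label{eq:rad}
\P\big(\operatorname{rad}(o)>2s^3\big)\le C\sqrt K\,s^{-1/(50K)}.
\end{equation}
We may assume $s^3<L/2$, since otherwise the probability is zero. If $x\in B_s$ and $\operatorname{rad}(x)>2s^3$, then the loop through $x$ is counted by $N$. Summing over the loops $\ell$ counted by $N$, translation invariance and the Cauchy--Schwarz inequality give
\[
|B_s|\,\P\big(\operatorname{rad}(o)>2s^3\big)\le\E\sum_\ell|\ell\cap B_s|\le(\E N)^{1/2}\Big(\sum_{x,y\in B_s}\P(x\leftrightarrow y)\Big)^{1/2}.
\]
By \eqref{eq:mdd2}, the last sum is at most $C|B_s|^2s^{-1/(25K)}$. Lemma \ref{lem:few} now gives \eqref{eq:rad}.

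Given $n$, let $s$ be the largest even integer with $K(4s^3+1)^2\le n$. Then $|L_o|>n$ implies $\operatorname{rad}(o)>2s^3$. If $s\ge\max(K,4)$, then $s\ge c(n/K)^{1/6}$, and \eqref{eq:mdd3} follows from \eqref{eq:rad} because $K^{1/K}$ is bounded. If there is no such $s\ge\max(K,4)$, then $n\le CK^7$. In that case $n^{-1/(300K)}\ge c$, and \eqref{eq:mdd3} holds after enlarging the constant.
\end{proof}

\section{General graphs}\label{sec:general}

We now take $B=G$ and let $a$ depend only on the $G$-coordinate. Then \eqref{eq:gauge} applies and $da$ is paired.

\begin{proof}[Proof of Theorem \ref{thm:general} (i) and (ii)]
Let $v$ be the potential of the unit current from $x$ to $y$. It satisfies
\[
v(x)-v(y)=R,\qquad\sum_e(\nabla_ev)^2=R,\qquad|\nabla_ev|\le1.
\]
Take $a=\mu v$. By K\H{o}nig's theorem, the edges of $G$ can be partitioned into $\Delta$ matchings $F_1,\dots,F_\Delta$. The field $da$ is the average of the $\Delta$ paired fields obtained by restricting $\Delta\,da$ to the copies of $F_i$. Combining \eqref{eq:holder}, \eqref{eq:gauge} and Proposition \ref{prop:gd}, we get
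\[
\cC_\Gamma(U)\le\tau^{-|U|/2}\exp\Big(-\mu Q_U(v)+\frac{n\Delta\mu^2R}{4\lambda}\Big).
\]

For (i), take $\Gamma=G\times P_2$, so that $n=2$ and $\tau=\rho$. The set $U=\{x^+,y^-\}$ has $Q_U(v)=R$, and $\mu=\lambda/\Delta$ gives the first bound. For the second, Lemma \ref{lem:reversal} bounds $\P(x\leftrightarrow y)$ by at most $\Delta^2$ terms $\cC_\Gamma(\{x^+,(x')^+,(y')^-,y^-\})$, where $x'$ is adjacent to $x$ and $y'$ to $y$. Each of these sets has $Q_U(v)\ge2R-2$. Take $\mu=2\lambda/\Delta$.

For (ii), we have $n=K$ and $\tau=1$. The correlation vanishes unless the two vertices have opposite colours, and then $Q_U(v)=\pm R$. Take $\mu=\pm2\lambda/(\Delta K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general} (iii)]
Let $\phi:V\to[0,1]$ satisfy $\phi(x)=1$, $\phi(y)=0$ and $\sum_ew_e(\nabla_e\phi)^2=1/R$. The assumption on the weights implies $R\ge1$. Take $a=\mu\phi$ with $\mu=\frac15\log R$, and let $b$ be the restriction of $da$ to layer $0$. By \eqref{eq:gauge} and Lemma \ref{lem:norm},
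\[
\G(x,y)\le\rho^{-1}R^{-1/5}\|\mathcal R_b\|.
\]
It remains to bound $\|\mathcal R_b\|$ in terms of $\rho$.

Since the $\sigma_e$ commute and square to zero, $\mathcal R_b=e^{Y}e^{P}e^{-P^*}e^{Y^*}$, where
\[
Y:=\sum_e\frac{w_e}\rho(\cosh b_e-1)\sigma_e^*,\qquad P:=\sum_es_e\sigma_e^*,\qquad s_e:=\frac{w_e}\rho\sinh b_e.
\]
Put $\theta:=e^\mu/\rho$ and $\kappa_u:=\sum_{e\ni u}|s_e|$. We have $|s_e|\le\theta w_e|\nabla_e\phi|$ and $\cosh b_e-1\le e^\mu(\nabla_e\phi)^2$. Using the Cauchy--Schwarz inequality for the last estimate, we obtain
\[
\|Y\|\le\theta/R,\qquad\kappa_u\le\theta,\qquad\sum_u\kappa_u^2\le2\theta^2/R.
\]

Let $c_u:=\sum_{e=uv}s_e\sigma_v^*$, so that $\|c_u\|\le\kappa_u$. The only part of $P$ that fails to commute with $\sigma_u$ is $\sigma_u^*c_u$. Hence
\[
e^{tP}\sigma_ue^{-tP}=\sigma_u+t\,c_u[\sigma_u^*,\sigma_u]-t^2c_u^2\sigma_u^*.
\]
For $0\le t\le1$ this differs from $\sigma_u$ by at most $(1+\kappa_u)^2-1$ in norm. Therefore
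\[
\|e^{tP}P^*e^{-tP}-P^*\|\le\sum_{e=uv}|s_e|\big((1+\kappa_u)^2(1+\kappa_v)^2-1\big)\le2(1+\theta)^3\sum_u\kappa_u^2.
\]
The operator $A_t:=e^{tP}e^{-tP^*}$ solves $A_t'=(P-e^{tP}P^*e^{-tP})A_t$, and $P-P^*$ is antisymmetric. By Gr\"onwall's inequality, $\log\|A_1\|\le4\theta^2(1+\theta)^3/R$. Altogether,
\[
\log\|\mathcal R_b\|\le6(1+\theta)^5/R\le6(1+1/\rho)^5.\qedhere
\]
\end{proof}

\begin{rem}
Let $w$ be an irreducible symmetric probability kernel on $\Z^d$, invariant under translations, with $w(0)=\rho>0$ and all other jumps of odd length. Periodise it on even tori, as in \cite{KTW}. If $w$ is recurrent, then for every $\delta>0$ there is a finitely supported $\phi\ge0$ with $\phi(0)=1$ and Dirichlet energy at most $\delta$. On large tori, periodisation does not increase this energy. Hence $R(0,x)\ge1/\delta$ outside the support of $\phi$, and (iii) excludes long-range order.
\end{rem}

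\section{Reflection positivity and long-range order}\label{sec:lro}

Let $\Lambda=\S_{L,K}$ with $4\le K\le L$, and let $\Gamma=\Lambda\times P_2$. Let $g(x)$ be the correlation $\cC_\Gamma$ of the copies of $o$ and $x$ in the first layer, with $g(o)=0$. Then $g(x)=\G(o,x)$ for odd $x$, and $g(x)=0$ for even $x$. For $k\in(-\pi,\pi]^3$ in the dual torus, put
\[
\hat g(k):=\sum_xg(x)e^{ik\cdot x},\qquad p_i:=g(e_i),\qquad\omega_i(k):=2-2\cos k_i,\qquad\omega:=\omega_1+\omega_2+\omega_3.
\]
The factors $1-2p_i$ in the following bound are needed for the final numerical estimate.

\begin{prop}[Infrared bound]\label{prop:ir}
For all $k$, we have $\omega(k)^2\,\hat g(k)\le\sum_{i=1}^3(1-2p_i)\,\omega_i(k)$.
\end{prop}

\begin{proof}
Orient each edge $e=(u,v)$ of the two layers in the positive coordinate direction, and give it an angle $\alpha_e$. Let
\[
O_\alpha:=\begin{pmatrix}\cos\alpha&-\sin\alpha\\\sin\alpha&\cos\alpha\end{pmatrix},
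\]
with rows and columns indexed by $\{0,1\}$. Let each vertex of $\Gamma$ choose one incident edge, in such a way that every rung is chosen by both endpoints or by neither. Write $n_{u,e}=1$ if $u$ chooses $e$, and $n_{u,e}=0$ otherwise. Define
\[
\mathcal Z(\alpha):=\sum_{\text{choices}}\rho^{\#\text{chosen rungs}}\prod_{e=(u,v)}O_{\alpha_e}(n_{u,e},n_{v,e}),
\]
so that $\mathcal Z(0)=Z_\Gamma(\emptyset)$.

We first show that $|\mathcal Z(\alpha)|\le\mathcal Z(0)$, by the maximiser argument of reflection positivity. Cut $\Lambda$ into two mirror halves by a pair of parallel planes through midpoints of edges. Summing within each half gives $\mathcal Z(\alpha)=\langle\psi_1,O\psi_2\rangle$. Here $O$ is a tensor product of rotations over the crossing edges, so it is orthogonal.

Moreover $\|\psi_j\|^2=\mathcal Z(\alpha^j)$, where $\alpha^j$ equals $\alpha$ on half $j$, vanishes on the crossing edges, and is mirrored on the other half. The mirrored angle changes sign when the reflection reverses the orientation of the edge. Thus
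\[
\mathcal Z(\alpha)^2\le\mathcal Z(\alpha^1)\,\mathcal Z(\alpha^2).
\]
Take a maximiser $\alpha$ of $|\mathcal Z|$ with the fewest non-zero entries. If some $\alpha_e\ne0$, cut through $e$. Then $\alpha^1$ and $\alpha^2$ are both maximisers, and one of them has fewer non-zero entries than $\alpha$. This is a contradiction, so $\alpha=0$.

Now expand $\mathcal Z(tf)$ to second order in $t$. An off-diagonal entry on $e=(u,v)$ either deletes $u$, with sign $+$, or deletes $v$, with sign $-$. Put $\gamma(u,u'):=\cC_\Gamma(\{u,u'\})$ for $u\ne u'$, and $\gamma(u,u):=0$. For $e=(u,v)$ and $e'=(u',v')$, put
\[
\Phi(e,e'):=\gamma(u,u')-\gamma(u,v')-\gamma(v,u')+\gamma(v,v').
\]
The term of first order vanishes by parity, and
\[
\frac{\mathcal Z(tf)}{\mathcal Z(0)}=1+\frac{t^2}2\Big(\sum_{e\ne e'}f_ef_{e'}\Phi(e,e')-\sum_ef_e^2\Big)+O(t^3).
\]
The bracket is therefore non-positive. If $e$ has direction $e_i$, then $\Phi(e,e)=-2p_i$. Hence
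\[
\sum_{e,e'}f_ef_{e'}\Phi(e,e')\le\sum_{i=1}^3(1-2p_i)\sum_{e\parallel e_i}f_e^2.
\]
Take $f_{(u,v)}=\phi(u)-\phi(v)$ on the first layer and $f=0$ on the second. The left side becomes $\sum_{x,y}g(y-x)\,\nabla^2\phi(x)\,\nabla^2\phi(y)$, where $\nabla^2$ is the Laplacian of $\Lambda$. Add the inequalities for $\phi(x)=\cos(k\cdot x)$ and $\phi(x)=\sin(k\cdot x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lro}]
Let $m:=\P(o\in M)=\rho\,\cC_\Gamma(\{o^+,o^-\})$. Proposition \ref{prop:coulomb} gives $m\le\rho$. Each vertex of $\Gamma$ is covered exactly once, so $2(p_1+p_2+p_3)=1-m$. In particular $1-2p_i\ge0$ and $\sum_i(1-2p_i)=2+m$.

Put $X(k):=\frac13\sum_i\cos k_i$, so that $\omega=6(1-X)$, and let $X_+=\max(X,0)$. Both $X$ and $\hat g$ change sign under $k\mapsto k+(\pi,\pi,\pi)$. Therefore
\[
1-m=\frac6{|\Lambda|}\sum_kX(k)\hat g(k)=\frac{12}{|\Lambda|}\sum_kX_+(k)\hat g(k).
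\]
Applying Proposition \ref{prop:ir} to the terms with $k\ne0$ gives
\begin{equation}\label{eq:sumrule}
\frac{12\,\hat g(0)}{|\Lambda|}\ge1-m-(2+m)\max_iI_i,\qquad I_i:=\frac{12}{|\Lambda|}\sum_{k\ne0}\frac{X_+\,\omega_i}{\omega^2}.
\end{equation}

We compute the limit of $I_i$ as $K/\log L\to\infty$ with $K\le L$. The summand is continuous away from $0$ and is at most $C|k|^{-2}$. Fix a small $\delta>0$, and split the sum into three parts.
\begin{itemize}
\item The terms with $k_3=0$ contribute at most $C\log L/K$.
\item If $k_3\ne0$, then $|k|\ge2\pi/K$, so every point $k'$ in the dual cell centred at $k$ satisfies $|k'|\le2|k|$. Comparison with an integral shows that those of these terms with $|k|\le\delta$ contribute at most $C\delta$.
\item The remaining terms form a convergent Riemann sum.
\end{itemize}
Write $\int$ for the normalised integral over $(-\pi,\pi]^3$. Using the symmetry between the coordinates and the symmetry of the law of $X$, we get
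\[
I_i\longrightarrow I:=4\int\frac{X_+}\omega=\frac13\int\frac{|X|}{1-|X|}=\frac13\int\frac{X^2+|X|}{1-X^2}.
\]
By Watson's evaluation \cite{W},
\[
\nu:=\int\frac{X^2}{1-X^2}=\int\frac1{1-X}-1=0.5163\ldots
\]
The Cauchy--Schwarz inequality gives $\int|X|/(1-X^2)\le\sqrt{\nu(1+\nu)}$. Hence
\[
I\le\tfrac13\big(\nu+\sqrt{\nu(1+\nu)}\big)<0.468.
\]
So $\max_iI_i\le0.47$ once $C_0$ is large enough. With $m\le1/100$, the right side of \eqref{eq:sumrule} is at least $0.06-1.47m>0.04$. Thus $\sum_x\G(o,x)\ge\hat g(0)\ge|\Lambda|/300$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{A} M. Aizenman, On the number of incipient spanning clusters, \emph{Nuclear Phys. B} 485 (1997).
\bibitem{BFU} C. Benassi, J. Fr\"ohlich, D. Ueltschi, Decay of correlations in 2D quantum systems with continuous symmetry, \emph{Ann. Henri Poincar\'e} 18 (2017).
\bibitem{BT} V. Betz, L. Taggi, Scaling limit of ballistic self-avoiding walk interacting with spatial random permutations, \emph{Electron. J. Probab.} 24 (2019).
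\bibitem{DPD} N. Desai, S. Pujari, K. Damle, Bilayer Coulomb phase of two dimensional dimer models: absence of power-law columnar order, arXiv:2011.04506.
\bibitem{D1} J. Dub\'edat, Dimers and families of Cauchy--Riemann operators I, \emph{J. Amer. Math. Soc.} 28 (2015).
\bibitem{D2} J. Dub\'edat, Double dimers, conformal loop ensembles and isomonodromic deformations, \emph{J. Eur. Math. Soc.} 21 (2019).
\bibitem{FS} M. E. Fisher, J. Stephenson, Statistical mechanics of dimers on a plane lattice II, \emph{Phys. Rev.} 132 (1963).
\bibitem{FSS} J. Fr\"ohlich, B. Simon, T. Spencer, Infrared bounds, phase transitions and continuous symmetry breaking, \emph{Comm. Math. Phys.} 50 (1976).
\bibitem{HLRU} L. Heeney, M. Lis, K. Ryan, D. Ueltschi, Geometric correlation inequalities for the quantum XY and dimer models, arXiv:2612.37706.
\bibitem{KLS} T. Kennedy, E. H. Lieb, B. S. Shastry, The XY model has long-range order for all spins and all dimensions greater than one, \emph{Phys. Rev. Lett.} 61 (1988).
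\bibitem{KTW} A. Klippel, L. Taggi, W. Wu, Dimer model and random lattice permutations with general weights, arXiv:2609.29671.
\bibitem{KT} T. Koma, H. Tasaki, Decay of superconducting and magnetic correlations in one- and two-dimensional Hubbard models, \emph{Phys. Rev. Lett.} 68 (1992).
\bibitem{L} E. H. Lieb, Solution of the dimer problem by the transfer matrix method, \emph{J. Math. Phys.} 8 (1967).
\bibitem{MS} O. A. McBryan, T. Spencer, On the decay of correlations in $SO(n)$-symmetric ferromagnets, \emph{Comm. Math. Phys.} 53 (1977).
\bibitem{QT} A. Quitmann, L. Taggi, Macroscopic loops in the $3d$ double-dimer model, arXiv:2206.08284.
\bibitem{SS} M. Salmhofer, E. Seiler, Proof of chiral symmetry breaking in strongly coupled lattice gauge theory, \emph{Comm. Math. Phys.} 139 (1991).
\bibitem{T} L. Taggi, Uniformly positive correlations in the dimer model and macroscopic interacting self-avoiding walk in $\Z^d$, $d\ge3$, \emph{Comm. Pure Appl. Math.} 75 (2022).
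\bibitem{TW} L. Taggi, W. Wu, Mermin--Wagner theorem for dimers, monomer double-dimers, and spatial random permutations, arXiv:2312.16911.
\bibitem{W} G. N. Watson, Three triple integrals, \emph{Quart. J. Math.} 10 (1939).
\end{thebibliography}

\end{document}
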